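\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\vp}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ins}{^{\rm in}}
\newcommand{\out}{^{\rm out}}

\allowdisplaybreaks
\begin{document}

\title{The Lipschitz structure of $c_0(\Gamma)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an infinite dimensional Banach space of density $\kappa$. We prove that $X\oplus c_0(\kappa)$ is Lipschitz isomorphic to $c_0(\kappa)$ if and only if every separable subspace of $X$ is contained in a copy of $c_0$. If $X$ has a Markushevich basis, the same condition characterizes when $X$ itself is Lipschitz isomorphic to $c_0(\kappa)$. We also show that a Banach space of any density bi-Lipschitz embeds into some $c_0(\Gamma)$ as soon as its separable subspaces embed linearly into $c_0$.
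\end{abstract}

\section{Introduction}\label{S:1}

Two theorems describe the place of $c_0$ in the Lipschitz category. By Aharoni \cite{Ah}, it contains a bi-Lipschitz copy of each separable metric space. By Godefroy, Kalton and Lancien \cite{GKL}, a Banach space Lipschitz isomorphic to $c_0$ is linearly isomorphic to it.

Both theorems fail for uncountable $\Gamma$. The space $C[0,\omega_1]$ does not embed into any $c_0(\Gamma)$, even uniformly \cite{PHK}. Aharoni and Lindenstrauss \cite{AL} found a space which is Lipschitz isomorphic to $c_0(\Gamma)$ and does not embed into it linearly. So one asks which Banach spaces embed into $c_0(\Gamma)$, and which are Lipschitz isomorphic to it.

Our main result answers the second question up to a summand $c_0(\Gamma)$, and answers it completely for a large class of spaces.

\begin{thmA}
For an infinite dimensional Banach space $X$ of density $\kappa$ the following are equivalent.
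\begin{enumerate}
\item[(i)] Every separable subspace of $X$ is contained in a subspace isomorphic to $c_0$.
\item[(ii)] $X$ is an $\mathcal L_\infty$-space whose separable subspaces embed linearly into $c_0$.
\item[(iii)] $X\oplus c_0(\kappa)$ is Lipschitz isomorphic to $c_0(\kappa)$.
\item[(iv)] $X$ is complemented in a Banach space which is Lipschitz isomorphic to some $c_0(\Gamma)$.
\end{enumerate}
If $X$ has a Markushevich basis (for instance, if $X$ is weakly compactly generated), or if $c_0(\kappa)$ is a quotient of $X$, then they are also equivalent to
\begin{enumerate}
\item[(v)] $X$ is Lipschitz isomorphic to $c_0(\kappa)$.
\end{enumerate}
\end{thmA}

Under Martin's Maximum, (i)--(v) are equivalent for every space of density $\omega_1$ (Corollary \ref{C:MM}). We do not know whether (i) implies (v) for all spaces in ZFC.

The first step towards Theorem A is a nonseparable form of Aharoni's theorem, with no restriction on the density.

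\begin{thmB}
If every separable subspace of a Banach space $X$ embeds linearly into $c_0$, then $X$ bi-Lipschitz embeds into some $c_0(\Gamma)$.
\end{thmB}

By \cite{GKL,CFL}, the hypothesis means that $X$ has an equivalent asymptotically uniformly flat norm. Theorem B is a counterpart to the results of H\'ajek and Schlumprecht \cite{HS}, which were the starting point of this work. They proved that a space of large density which coarsely embeds into $c_0(\Gamma)$ has trivial cotype, and is isomorphic to $c_0(\dens X)$ if it has a symmetric basis. By \cite{HJS}, density $\aleph_\omega$ is large enough, while the spaces $L_p(\mu)$, $1\le p<\infty$, of smaller density do embed.

The closest predecessors of Theorem A concern two special classes. Deville, Godefroy and Zizler \cite{DGZ} proved that $C(K)$ is Lipschitz isomorphic to some $c_0(\Gamma)$ if $K$ is scattered of finite height; for the converse see \cite{GKL}. For weakly compactly generated spaces of density less than $\aleph_\omega$, a Lipschitz isomorphism with $c_0(\Gamma)$ can be replaced by a linear one \cite{GKL}. Marciszewski \cite{Ma} showed that this fails at $\aleph_\omega$. Thus the isomorphism in (v) cannot in general be linear, even in this class.

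The isomorphisms in \cite{AL,DGZ} come from splitting finitely many exact sequences by lattice operations. Neither tool is available for a general space satisfying (i). Instead, we use the summand $c_0(\kappa)$ to record a choice of finite dimensional decomposition. Our argument also uses the shift from Pe{\l}czy\'nski's decomposition method, and the form of (iii) recalls Toru\'nczyk's factor theorem \cite{Tor}.

Section \ref{S:2} collects the known results we need. Theorem B is proved in Section \ref{S:3}. Section \ref{S:4} gives a general method for constructing Lipschitz isomorphisms, which we apply in Section \ref{S:5} to prove Theorem A.

All spaces are real, and direct sums carry the maximum norm. Our reference for nonseparable Banach spaces is \cite{HMVZ}.

\section{Known criteria for embeddings and isomorphisms}\label{S:2}

We write $X\sim Y$ if $X$ and $Y$ are Lipschitz isomorphic, and $B(x,r)$ for a closed ball. By homogeneity, a Banach space has the {\em uniform Stone property} if and only if it has a point finite cover by sets of uniformly bounded diameter such that every ball of radius $1$ lies in a member of the cover.

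\begin{thm}[Pelant, Swift \cite{Pe,Sw}]\label{T:PS}
A Banach space has the uniform Stone property if and only if it bi-Lipschitz (equivalently, uniformly or coarsely) embeds into some $c_0(\Gamma)$.
\end{thm}

\begin{thm}[\cite{GKL}]\label{T:GKL}
If $X\sim c_0$, then $X$ is linearly isomorphic to $c_0$.
\end{thm}

Recall that $X$ is an {\em $\mathcal L_\infty$-space} if, for some $C$, each finite dimensional subspace is contained in one that is $C$-isomorphic to some $\ell_\infty^n$. Then $X^*$ is isomorphic to a complemented subspace of an $L_1$-space. If moreover $X^*$ has the Radon--Nikod\'ym property, the theorem of Lewis and Stegall applies and gives the following.

\begin{thm}[\cite{LS}]\label{T:LS}
If $X$ is an $\mathcal L_\infty$-space whose separable subspaces have separable duals, then $X^*$ is isomorphic to some $\ell_1(\Gamma)$.
\end{thm}

We also use Kaplansky's theorem: a point in the weak closure of a subset of a Banach space lies in the weak closure of a countable part of that subset.

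\section{A covering argument}\label{S:3}

In this section all separable subspaces of $X$ embed linearly into $c_0$. The first lemma is a version of the renorming results in \cite{Ca,CFL}. We prove it in the form we need.

\begin{lem}\label{L:D}
There is a bounded, convex, symmetric set $D\subset X$ containing $0$, such that each $x\in D$ satisfies $x+(U\cap B_X)\subset D$ for some weak neighborhood $U$ of $0$.
\end{lem}

\begin{proof}
Countably many separable subspaces span a separable one. So there is $K\ge1$ such that all separable subspaces $K$-embed into $c_0$. Put $D_0=3KB_X$. Let $D_{\alpha+1}$ consist of those $x\in D_\alpha$ with $x+(U\cap B_X)\subset D_\alpha$ for some weak neighborhood $U$ of $0$, and take intersections at limit ordinals. These sets are convex and symmetric, and they stabilize at a set $D$. We must show that $0\in D$.

For $x\in D_0\setminus D$ define $\alpha(x)$ by $x\in D_{\alpha(x)}\setminus D_{\alpha(x)+1}$. By Kaplansky's theorem there is a countable set $W_x\subset\{z\in B_X:x+z\notin D_{\alpha(x)}\}$ with $0$ in its weak closure. Take a countable additive subgroup $G$ of $X$ containing $W_x$ for every $x\in G\cap(D_0\setminus D)$. Let $T$ map $\spa G$ linearly into $c_0$, with $\|x\|\le\|Tx\|\le K\|x\|$.

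Suppose that $x_0=0\notin D$. Given $x_n\in G\cap(D_0\setminus D)$, choose $z\in W_{x_n}$ with $|Tz|\le2^{-n-1}$ on the finite set where $|Tx_n|>2^{-n-1}$. Put $x_{n+1}=x_n+z$. Then
\[
\|Tx_{n+1}\|\le\max\{\|Tx_n\|,K\}+2^{-n-1}.
\]
Hence $\|x_n\|\le K+1$ for all $n$, and the process never leaves $D_0\setminus D$. But the ordinals $\alpha(x_n)$ strictly decrease, which is impossible.
\end{proof}

The formula $|f|=\|f\|+\sup_Df$ defines an equivalent dual norm on $X^*$. In the next two lemmas we use this norm and its predual norm, also written $|\cdot|$. For $A\subset X$ put
\[
J(A)=\{f\in X^*:|f|=1\text{ and }f(y)=|y|\text{ for some }y\in A\}.
\]

\begin{lem}\label{L:J}
There is $R\ge16$ such that $J(B(x,4))$ is relatively norm compact whenever $|x|\ge R$.
\end{lem}

\begin{proof}
All limits are taken along a free ultrafilter. We first find $c>0$ such that every bounded sequence $(f_n)$ with weak$^*$ limit $f$ satisfies
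\begin{equation}\label{E:KK}
\lim|f_n|\ge|f|+c\lim|f_n-f|.
\end{equation}
Let $x\in D$, let $U$ be given by Lemma \ref{L:D}, and let $Y\subset U\cap\ker f$ be a closed subspace of finite codimension. Then $\sup_Df_n\ge f_n(x)+\|f_n|_Y\|$. Write $\|f_n|_Y\|=\|f_n-f-g_n\|$ with $g_n\in Y^\perp$. The $g_n$ converge in norm to some $g$, and $\|g\|\le\lim\|f_n|_Y\|$ by weak$^*$ lower semicontinuity. So $\lim\|f_n-f\|\le2\lim\|f_n|_Y\|$. Taking the supremum over $x\in D$ gives \eqref{E:KK}.

Choose $R\ge16$ with $c(R-4)>4$. Let $|x|\ge R$, $y_n\in B(x,4)$, $|f_n|=1$ and $f_n(y_n)=|y_n|$. Let $f$ be the weak$^*$ limit of $(f_n)$, and put $\eta=\lim|f_n-f|$ and $b=\lim|y_n|\ge R-4$. By \eqref{E:KK},
\[
b=\lim\big(f(y_n)+(f_n-f)(y_n-x)\big)\le(1-c\eta)b+4\eta.
\]
Thus $\eta=0$, and $(f_n)$ has a norm cluster point.
\end{proof}

\begin{lem}\label{L:chi}
There is a map $\chi:X\to X$ with $|\chi(y)-y|\le R$ for all $y$, which takes finitely many values on each ball of radius $1$.
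\end{lem}

\begin{proof}
By paracompactness, $X^*$ has a locally finite cover by sets of diameter at most $1/4$. For $|y|>R$ let $\Sigma(y)$ be the set of its members that meet $J(B(y,2))$. By Lemma \ref{L:J}, $\Sigma$ takes finitely many values on each ball of radius $1$. For every value $S$ choose $y_S$ with $|y_S|>R$ and $\Sigma(y_S)=S$. Put $g(y)=2y_S/|y_S|$ if $\Sigma(y)=S$, and $g(y)=0$ if $|y|\le R$.

Let $|y|>R$ and $S=\Sigma(y)$, and let $f$ be a norming functional of $y-g(y)$. It lies in a member of $S$, so it is within $1/4$ of some $f'\in J(B(y_S,2))$. Since $f'(y_S)\ge|y_S|-4$, we get $f(g(y))\ge2(1-4/R-1/4)\ge1$. Therefore
\[
|y-g(y)|=f(y)-f(g(y))\le|y|-1.
\]
Put $\chi_0=0$ and $\chi_{n+1}(y)=\chi_n(y)+g(y-\chi_n(y))$. By induction, each $\chi_n$ takes finitely many values on each ball of radius $1$. On a bounded set the sequence $(\chi_n)$ is eventually constant, and its limit is the required map.
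\end{proof}

\begin{proof}[Proof of Theorem B]
The sets $V_v=\{x:v\in\chi(B(x,1))\}$, $v\in\chi(X)$, form a point finite cover. Moreover $V_v\subset B(v,R+1)$ and $B(x,1)\subset V_{\chi(x)}$. Apply Theorem \ref{T:PS}.
\end{proof}

We will use Theorem B in the following form, valid in any equivalent norm.

\begin{cor}\label{C:t}
Let $X\ne\{0\}$. There are a set $\Lambda$ of cardinality $\dens X$, vectors $(x_\lambda)_{\lambda\in\Lambda}$ in $X$, and a positively homogeneous Lipschitz map $t:X\to c_0^+(\Lambda)$ such that
\[
\dist\big(x,\spa\{x_\lambda:t_\lambda(x)>r\}\big)\le r\qquad(x\in X,\ r>0).
\]
\end{cor}

\begin{proof}
Let $\mathcal V$ witness the uniform Stone property, with diameters at most $d\ge1$. After discarding the members with empty interior we have $|\mathcal V|\le\dens X$. For $\lambda=(k,V)$, with $k\ge0$ an integer and $V\in\mathcal V$, pick $x_\lambda\in2^{-k}V$ and put
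\[
t_\lambda(x)=\|x\|\min\big\{2^{-k},\dist(x/\|x\|,X\setminus2^{-k}V)\big\},\qquad t_\lambda(0)=0.
\]
This defines a $3$-Lipschitz map into $c_0^+(\Lambda)$. If $r<\|x\|$, choose $k$ with $r<2^{-k}\|x\|\le2r$, and $V\supset B(2^kx/\|x\|,1)$. Then $t_\lambda(x)>r$ and $\big\|x-\|x\|x_\lambda\big\|\le2dr$. Now multiply $t$ by $2d$, and add zero coordinates if necessary.
\end{proof}

\section{A transfer argument}\label{S:4}

Fix an infinite set $\Lambda$. The letters $\sigma,\tau$ denote finite subsets of $\Lambda$. For $m\in c_0^+(\Lambda)$ we write
\[
[m>r]=\{\lambda:m_\lambda>r\},\qquad m\out(\sigma)=\sup_{\lambda\notin\sigma}m_\lambda,\qquad m\ins(\sigma)=\min_{\lambda\in\sigma}m_\lambda,
\]
where $m\ins(\emptyset)=\infty$. Operations and inequalities between functions on $\Lambda$ are pointwise. The constants in $\lesssim$ and $O(\cdot)$ depend only on the spaces and the structures fixed on them.

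Fix also an increasing map $\sigma\mapsto\cl\sigma$ from finite sets to finite sets, with $\cl\emptyset=\emptyset$. For $w\in c_0^+(\Lambda)$ define $w^\sharp\in c_0^+(\Lambda)$ by $[w^\sharp>r]=\cl[w>2r]$, $r>0$. The map $w\mapsto w^\sharp$ is $\frac12$-Lipschitz. So $w\mapsto m\vee w^\sharp$ has a unique fixed point $\overline m$, and
\[
[\overline m>r]=[m>r]\cup\cl[\overline m>2r].
\]
The map $m\mapsto\overline m$ is increasing, positively homogeneous, idempotent and $1$-Lipschitz. The last formula shows that $[\overline m>r]$ depends only on the sets $[m>s]$ with $s\ge r$. Hence
\begin{equation}\label{E:loc}
\overline{m\vee w}\le\overline m\vee\|w\|,\qquad\|\overline m\|=\|m\|.
\end{equation}
We call $m$ {\em closed} if $\overline m=m$.

\begin{defin}
A {\em graded space} is a Banach space $E$ with subspaces $E_\sigma$ which increase with $\sigma$, where $E_\emptyset=\{0\}$. We write $x\prec m$ if
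\[
\dist(x,E_\sigma)\le m\out(\sigma)\quad\text{for all }\sigma.
\]
Equivalently, $\dist(x,E_{[m>r]})\le r$ for all $r>0$. A {\em gauge} is a Lipschitz map $t:E\to c_0^+(\Lambda)$ such that $x\prec t(x)$ for all $x$, and $t(x)\lesssim m$ whenever $x\prec m$ and $m$ is closed.
\end{defin}

Throughout, $\vp=1/10$.

\begin{defin}
A {\em control} is a sequence $c=(c^j)_{j\ge0}$ in $c_0(\Lambda)$ with $0=c^0\le c^1\le\dots\le1$. A triple $(c,m,\rho)$ is {\em admissible} if $c$ is a control, $m\in c_0^+(\Lambda)$, $\rho=(\rho_j)_{j\ge0}$ is a nonincreasing null sequence of positive numbers, and
\begin{equation}\label{E:adm}
m(1-c^j)\le\rho_j,\qquad\vp^2\rho_jc^{j+1}\le m\qquad(j\ge0).
\end{equation}
Two admissible triples $(c,m,\rho)$ and $(\tilde c,\tilde m,\tilde\rho)$ are {\em $\delta$-close} if
\[
\|m-\tilde m\|\le\delta,\qquad(\rho_j+\tilde\rho_j)\|c^{j+1}-\tilde c^{j+1}\|\le\delta\qquad(j\ge0).
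\]
\end{defin}

\begin{defin}
Let $E$ and $F$ be graded spaces. For each control $c$, let $U_c$ be a map into $F$ with $U_c0=0$, defined on those $x\in E$ that satisfy $x\prec m$ for some admissible $(c,m,\rho)$. The family $(U_c)$ is {\em controlled} if there is $C$ such that, for all admissible triples, the following hold.
\begin{enumerate}
\item[(U1)] If $x\prec m$, then $U_cx\prec Cm$.
\item[(U2)] If the triples are $\delta$-close, $x\prec m$, $\tilde x\prec\tilde m$ and $\|x-\tilde x\|\le\delta$, then $\|U_cx-U_{\tilde c}\tilde x\|\le C\delta$.
\end{enumerate}
\end{defin}

Admissibility is preserved when $m$ and $\rho$ are multiplied by the same positive number. So sums and compositions of controlled families are controlled. It is essential that $U_c$ depends on $c$ alone, and not on $m$ or $\rho$.

\begin{thm}\label{T:tr}
Let $E$ and $F$ be nonzero graded spaces with gauges. Let $(U_c)$ and $(V_c)$ be controlled families, from $E$ to $F$ and from $F$ to $E$, such that $V_c=U_c^{-1}$. Then $E\oplus c_0(\Lambda)\sim F\oplus c_0(\Lambda)$.
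\end{thm}

\begin{proof}
We replace $c_0(\Lambda)$ by the isometric space $Y$ of null sequences $y=(y^j)_{j\ge0}$ in $c_0(\Lambda)$. We will compute a control $c$ from $(x,y)$, replace $x$ by $U_cx$, and change $y$ so that the new pair yields the same control.

\medskip\noindent{\em Step 1: a recursion.}
Let $0\ne t\in c_0^+(\Lambda)$, and let $b^j\in c_0(\Lambda)$ satisfy $0\le b^j\le1$. Starting from $c^0=0$, $m^0=\overline t$ and $\rho_0=\|t\|$, define
\begin{equation}\label{E:rec}
\begin{aligned}
\nu^j&=m^j+\vp\rho_j,&c^{j+1}&=c^j\vee b^j,\\
m^{j+1}&=\overline{m^j\vee\vp^2\rho_jc^{j+1}},\qquad&\rho_{j+1}&=\max\{\vp\rho_j,\|m^{j+1}(1-c^{j+1})\|\}.
\end{aligned}
\end{equation}
By \eqref{E:loc}, $m^{j+1}\le m^j\vee\vp^2\rho_j$. It follows that $(\rho_j)$ is nonincreasing, that $m=\sup_jm^j$ satisfies
\begin{equation}\label{E:m}
m\le m^j\vee\vp^2\rho_j\le\nu^j,
\end{equation}
and that \eqref{E:adm} holds. If $\rho_j\to0$, then $m^j\to m$ uniformly, $m$ is closed, and $(c,m,\rho)$ is admissible.

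For a second set of data $\tilde t,\tilde b^j$ put
\[
\beta_j=\max_{i\le j}\|\nu^i(b^i-\tilde b^i)\|,\quad M_j=\max_{i\le j}\|m^i-\tilde m^i\|,\quad R_j=\max_{i\le j}|\rho_i-\tilde\rho_i|.
\]
Since $m\vee\vp\rho_j\le\nu^i$ for $i\le j$, we have
\begin{equation}\label{E:dc}
(m\vee\vp\rho_j)\,|c^{j+1}-\tilde c^{j+1}|\le\beta_j.
\end{equation}
Consequently $M_0,R_0\le\|t-\tilde t\|$ and
\begin{equation}\label{E:st}
M_{j+1}\le\max\{M_j,\vp^2R_j+\vp\beta_j\},\qquad R_{j+1}\le\max\{R_j,M_{j+1}+\beta_j\}.
\end{equation}
In particular, the bounds $M_j\le\delta$ and $R_j\le7\delta$ pass from $j$ to $j+1$ whenever $\beta_j\le6\delta$.

\medskip\noindent{\em Step 2: the map.}
Let $0\ne x\in E$ and $y\in Y$. Run \eqref{E:rec} with $t=t(x)\ne0$, choosing at stage $j$
\begin{equation}\label{E:b}
b^j=\min\Big\{1,\frac{(y^j+m^j)^+}{\nu^j}\Big\}.
\end{equation}
Then
\begin{equation}\label{E:prog}
\nu^j(1-b^j)\le\vp\rho_j+\|y^j\|.
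\end{equation}
By \eqref{E:m}, $\rho_{j+1}\le\vp\rho_j+\|y^j\|$, so $\rho_j\to0$. Thus $(c,m,\rho)$ is admissible, and $x\prec m$. Put $u=U_cx\ne0$.

Run \eqref{E:rec} again, with $t'=t(u)$ and the same $b^j$, and mark the results by primes. The control is unchanged. Since $m$ is closed, (U1) gives $t'\le Cm$ for a constant $C$. Induction in \eqref{E:rec}, using \eqref{E:adm} and \eqref{E:m}, now gives
\begin{equation}\label{E:cmp}
m'^j\le Cm,\qquad\rho'_j\le C\rho_j,\qquad\nu'^j\le2C\nu^j.
\end{equation}
Define $y'$ by
\begin{equation}\label{E:y}
y'^j+m'^j-\nu'^jb^j=y^j+m^j-\nu^jb^j.
\end{equation}
Then $y'^j-y^j=\vp(\rho'_j-\rho_j)b^j+(m^j-m'^j)(1-b^j)$. So $y'\in Y$ by \eqref{E:prog} and \eqref{E:cmp}. Put $H(x,y)=(u,y')$.

\medskip\noindent{\em Step 3: the inverse.}
The right side of \eqref{E:y} is positive only where $b^j=1$, and negative only where $b^j=0$. Hence \eqref{E:b} also holds with $y'^j,m'^j,\nu'^j$ in place of $y^j,m^j,\nu^j$. By induction on $j$, the construction of Step 2 applied to $(u,y')$ and $(V_c)$ produces the same $b^j$. It therefore produces the same control, and returns $(x,y)$. By symmetry, $H$ is a bijection of $(E\setminus\{0\})\times Y$ onto $(F\setminus\{0\})\times Y$, and its inverse has the same form.

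\medskip\noindent{\em Step 4: the Lipschitz estimate.}
Suppose that $\|x-\tilde x\|$, $\|t(x)-t(\tilde x)\|$ and $\|y-\tilde y\|$ are at most $\delta$. From $\nu^jb^j=\min\{\nu^j,(y^j+m^j)^+\}$ we get
\[
\nu^j|b^j-\tilde b^j|\le|y^j-\tilde y^j|+|m^j-\tilde m^j|+2|\nu^j-\tilde\nu^j|.
\]
So $\beta_j\le\delta+3M_j+2\vp R_j$. By \eqref{E:st} and induction, $M_j\le\delta$, $R_j\le7\delta$ and $\beta_j\le6\delta$ for all $j$. By \eqref{E:dc} the two triples are $O(\delta)$-close, and (U2) gives $\|u-\tilde u\|\lesssim\delta$.

For the primed recursion we therefore have $\|t'-\tilde t'\|\lesssim\delta$, and $\beta'_j\lesssim\delta$ by \eqref{E:cmp}. So \eqref{E:st} gives $M'_j,R'_j\lesssim\delta$. Now \eqref{E:y} shows that $\|y'-\tilde y'\|\lesssim\delta$. Thus $H$ and $H^{-1}$ are Lipschitz, and they extend by density to $E\oplus Y$ and $F\oplus Y$.
\end{proof}

\section{Proof of Theorem A}\label{S:5}

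We begin with the constructions needed for (ii)$\Rightarrow$(iii), so let $X$ satisfy (ii). By Theorem \ref{T:LS} we may renorm $X$ as a subspace of some $\ell_\infty(\Gamma)$, so that $X^*$ and $X^{**}$ are naturally isomorphic to $\ell_1(\Gamma)$ and $\ell_\infty(\Gamma)$. For this norm take $D$ from Lemma \ref{L:D}, and $\Lambda$, $x_\lambda$, $t$ from Corollary \ref{C:t}.

\begin{lem}\label{L:P}
There are $K\ge1$, finite sets $A_\sigma\subset\Gamma$, and projections $P_\sigma$ of $\ell_\infty(\Gamma)$ onto subspaces $X_\sigma\subset X$, with the following properties.
\begin{enumerate}
\item[(P1)] $P_\emptyset=0$, $\|P_\sigma\|\le K$, $\ker P_\sigma=\{z:z|_{A_\sigma}=0\}$, and $x_\lambda\in X_\sigma$ for $\lambda\in\sigma$.
\item[(P2)] If $\sigma\subset\tau$, then $P_\sigma P_\tau=P_\tau P_\sigma=P_\sigma$.
\item[(P3)] If $\sigma_0\subset\dots\subset\sigma_n$ and $z_i\in\ell_\infty(\Gamma)$, then
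\[
\Big\|\sum_{i<n}(P_{\sigma_{i+1}}-P_{\sigma_i})z_i\Big\|\le K\max_i\|z_i\|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|\sigma|$, starting with $A_\emptyset=\emptyset$. Once $X_\tau$ is defined, fix a finite $2^{-|\tau|}$-net $N_\tau$ in $D\cap X_\tau$.

Given $\sigma\ne\emptyset$, choose $G\subset X$, uniformly isomorphic to some $\ell_\infty^n$, which contains $x_\lambda$ for $\lambda\in\sigma$ and $X_\tau$ for $\tau\subsetneq\sigma$. Choose a finite set $A=A_\sigma$ containing all $A_\tau$, $\tau\subsetneq\sigma$, so large that $\|g|_A\|\ge\|g\|/2$ on $G$ and
\begin{equation}\label{E:net}
x+z\in D\quad\text{if }\tau\subsetneq\sigma,\ x\in N_\tau,\ z\in B_X,\ z|_A=0.
\end{equation}
This is possible because the finitely supported functionals are dense in $X^*$.

Let $R$ be the restriction to $A$. By injectivity of $\ell_\infty^n$, the inverse of $R|_G$ extends to an operator $S:\ell_\infty(A)\to G$. By local reflexivity there is $T:\ell_\infty(A)\to X$ with $RT=I$. The norms of $S$ and $T$ can be bounded independently of $\sigma$. The operator $S+T(I-RS)$ is a right inverse of $R$, so
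\[
P_\sigma=\big(S+T(I-RS)\big)R
\]
is a projection with kernel $\ker R$. It fixes $G$, and (P1) and (P2) follow.

For (P3) we use skipped blocks. We may assume that the chain is strictly increasing and that the vectors $y_i=(P_{\sigma_{i+1}}-P_{\sigma_i})z_i$ lie in $B_X$. Put $s_{-1}=s_0=0$, and $s_i=s_{i-2}+y_i$ for $i\ge1$. Since $y_i$ vanishes on $A_{\sigma_i}$, \eqref{E:net} gives
\[
\dist(s_i,D\cap X_{\sigma_{i+1}})\le\dist(s_{i-2},D\cap X_{\sigma_{i-1}})+2^{-(i-1)}.
\]
So the $s_i$ are uniformly bounded, and so is $\sum_{i<n}y_i=y_0+s_{n-1}+s_{n-2}$.
\end{proof}

For $\gamma\in\Gamma$ let $a_\gamma(\sigma)$ be the maximum of $\sum_i\|(P_{\sigma_{i+1}}-P_{\sigma_i})^*e_\gamma\|$ over all chains ending at $\sigma$, where $e_\gamma$ is evaluation at $\gamma$. By (P3), $0\le a_\gamma\le K$. For $\sigma\subset\tau$ and $z\in\ell_\infty(\Gamma)$,
\begin{equation}\label{E:var}
|(P_\tau z-P_\sigma z)(\gamma)|\le\big(a_\gamma(\tau)-a_\gamma(\sigma)\big)\|z\|.
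\end{equation}

The set $t(S_{X_\sigma})$ is compact in $c_0(\Lambda)$. So we can choose the map $\cl$ of Section \ref{S:4} such that $\sigma\subsetneq\cl\sigma$ for $\sigma\ne\emptyset$, and
\begin{equation}\label{E:cl}
t_\lambda(y)\le2^{-|\sigma|}\|y\|\qquad(y\in X_\sigma,\ \lambda\notin\cl\sigma).
\end{equation}

\begin{lem}
The map $t$ is a gauge for the graded space $(X,(X_\sigma))$.
\end{lem}

\begin{proof}
Corollary \ref{C:t} gives $x\prec t(x)$. Let $x\prec m$ with $m$ closed, let $\lambda\in\Lambda$, and let $r>2m_\lambda$. Put $\sigma=[m>r]$. Then $\lambda\notin[m>r/2]\supset\cl\sigma$. Choose $y\in X_\sigma$ with $\|x-y\|\le r$.

The sets $[m>2^kr]$, $k\ge0$, strictly decrease until they are empty, so $\|m\|\le2^{|\sigma|}r$. Hence $\|y\|\le\|m\|+r\le2^{|\sigma|+1}r$, and $t_\lambda(y)\le2r$ by \eqref{E:cl}. Since $t$ is Lipschitz, $t_\lambda(x)\lesssim r$.
\end{proof}

An {\em edge} is a pair $e=(\sigma,\tau)$ with $\sigma\subsetneq\tau$. Let
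\[
Z=\Big(\bigoplus_{e=(\sigma,\tau)}X_\tau\Big)_{c_0}.
\]
By (P1), $Z$ is isomorphic to $c_0(I)$ for a set $I$ of cardinality at most $\kappa$. Let $Z_{\sigma'}$ consist of the vectors supported on edges $(\sigma,\tau)$ with $\tau\subset\sigma'$. Then
\begin{equation}\label{E:Z}
z\prec m\iff\|z_e\|\le m\ins(\tau)\text{ for all }e=(\sigma,\tau),
\end{equation}
and $t_\lambda(z)=\sup\{\|z_{(\sigma,\tau)}\|:\lambda\in\tau\}$ is a gauge on $Z$.

The next proposition says that a control turns its part of $X$ into a factor of $Z$.

\begin{prop}\label{P:main}
There are controlled families $(\Phi_c)$ from $X$ to $Z$ and $(\Psi_c)$ from $Z$ to $X$ such that $\Phi_c$ is linear and
\begin{equation}\label{E:eq}
\Psi_c(z+\Phi_cx)=\Psi_cz+x
\end{equation}
whenever $(c,m,\rho)$ is admissible, $x\prec m$ and $z\prec m$.
\end{prop}

\begin{proof}
Fix two $\delta$-close admissible triples, with $\delta>0$. We drop the subscript $c$, and mark the objects belonging to the second triple by a tilde. None of the definitions below will involve $m$ or $\rho$.

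\medskip\noindent{\em Step 1: the map $\Phi$.}
The {\em weight} of an edge $e=(\sigma,\tau)$ is
\[
p_e=8\sup_{j\ge0}\Big(\min\big\{1-(c^j)\out(\sigma),\ (c^{j+1})\ins(\tau)\big\}-\tfrac14\Big)^+.
\]
If the $j$-th term is positive, then \eqref{E:adm} gives $m\out(\sigma)\le4\rho_j$ and $m\ins(\tau)\ge\vp^2\rho_j/4$. Hence
\begin{equation}\label{E:w1}
p_e>0\ \Longrightarrow\ 0<m\ins(\tau)\le m\out(\sigma)\lesssim m\ins(\tau).
\end{equation}
The $j$-th terms for $c$ and $\tilde c$ differ by at most $\min\{1,\delta/(\rho_j+\tilde\rho_j)\}$. If either is positive, then $m\out(\sigma)\le4(\rho_j+\tilde\rho_j)+\delta$. Hence every edge satisfies
\begin{equation}\label{E:w2}
m\out(\sigma)\,|p_e-\tilde p_e|\lesssim\delta,
\end{equation}
and likewise with $\tilde m$.

For all $x\in X$ define a bounded family indexed by the edges:
\[
(\Phi x)_e=\min\{p_e,1\}(P_\tau-P_\sigma)x.
\]
If $x\prec m$, then $\|(P_\tau-P_\sigma)x\|\le2Km\out(\sigma)$. So \eqref{E:Z}--\eqref{E:w2} show that $\Phi x\in Z$, that $\Phi x\prec Cm$ for a constant $C$, and that
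\begin{equation}\label{E:Phi}
\|\Phi x-\tilde\Phi x\|\lesssim\delta.
\end{equation}
Since $\|\Phi\|\le2K$, the family $(\Phi_c)$ is controlled.

\medskip\noindent{\em Step 2: a linear left inverse.}
A {\em path} is a sequence $\pi=(\sigma_0\subsetneq\dots\subsetneq\sigma_n)$, $n\ge0$. Let $p(\pi)$ be the least weight of its edges $(\sigma_i,\sigma_{i+1})$, with $p(\pi)=\infty$ if $n=0$. For a bounded family $z=(z_e)$ put
\[
L_\pi z=\sum_{i<n}(P_{\sigma_{i+1}}-P_{\sigma_i})z_{(\sigma_i,\sigma_{i+1})}.
\]
By (P3), $\|L_\pi z\|$ is at most $K$ times the largest $\|z_e\|$ along $\pi$. If $p(\pi)\ge1$, then
\begin{equation}\label{E:tel}
L_\pi\Phi x=(P_{\sigma_n}-P_{\sigma_0})x.
\end{equation}

The distinct sets among the $[c^j>1/2]$ form a finite or infinite chain starting at $\emptyset$, which we call the {\em main chain}. Its edges have weight at least $2$, and $m\out([c^j>1/2])\le2\rho_j\to0$. For $z\prec m$ let $Lz$ be the sum above, taken over the whole main chain. By (P3) and \eqref{E:Z}, it converges and $Lz\prec Km$. Also $L\Phi x=x$ for $x\prec m$.

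Thus $L$ satisfies \eqref{E:eq} and (U1), but it need not depend continuously on $c$. We will correct it by a term which depends only on the class of $z$ modulo the range of $\Phi$. From now on $z\prec m$, $\tilde z\prec\tilde m$ and $\|z-\tilde z\|\le\delta$. Put
\[
w=z-\Phi Lz,
\]
and note that $w\prec Cm$ for a constant $C$.

\medskip\noindent{\em Step 3: the size of the class of $z$.}
Say that $\pi$ {\em spans} $e=(\sigma,\tau)$ if $\sigma_0\subset\sigma$, $\tau\subset\sigma_n$, and no proper segment of $\pi$ has these two properties. For such a pair put
\begin{align*}
\theta(e,\pi)&=\min\{1,\,p_e,\,(p(\pi)-1)^+\},\\
\Delta(e,\pi)&=z_e-\min\{p_e,1\}(P_\tau-P_\sigma)L_\pi z.
\end{align*}
Define a function $\mu$ on $\Lambda$ by
\[
\mu_\lambda=\sup\big\{\theta(e,\pi)\|\Delta(e,\pi)\|:\ \pi\text{ spans }e=(\sigma,\tau),\ \lambda\in\tau\big\}.
\]
By \eqref{E:tel}, $\mu$ does not change when $z$ is replaced by $z+\Phi x$. We claim that
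\begin{equation}\label{E:mu}
\mu\lesssim m,\qquad\|\mu-\tilde\mu\|\lesssim\delta.
\end{equation}
Suppose that $\theta(e,\pi)>0$. Each edge $(\sigma',\tau')$ of $\pi$ has $\tau'\not\subset\sigma$ and $\tau\not\subset\sigma'$. So \eqref{E:w1} gives
\[
m\ins(\tau')\le m\out(\sigma)\lesssim m\ins(\tau)\le m\out(\sigma').
\]
Therefore $\|L_\pi z\|$ and $\|\Delta\|$ are $O(m\ins(\tau))$. By \eqref{E:w2}, $|p_e-\tilde p_e|$ and $|\theta-\tilde\theta|$ are $O(\delta/m\ins(\tau))$. It follows that $\theta\|\Delta\|\le\tilde\theta\|\tilde\Delta\|+O(\delta)$. Together with the symmetric estimate, this proves \eqref{E:mu}.

If $p_e\ge1/2$, then $m\ins(\tau)>0$, so some segment $\pi$ of the main chain spans $e$. For this segment $\theta(e,\pi)\ge1/2$ and $\Delta(e,\pi)=w_e$. Hence
\begin{equation}\label{E:we}
\|w_e\|\le2\mu\ins(\tau)\quad\text{if }p_e\ge1/2.
\end{equation}

\medskip\noindent{\em Step 4: the map $\Psi$.}
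Let $r$ run through the integer powers of $2$, and put
\[
G_r=\int_1^2P_{[\mu>sr]}\,ds,\qquad B_r=G_r-G_{2r},\qquad B'_r=G_{r/2}-G_{4r}.
\]
By (P2), $B_rB'_r=B_r$. By (P3), applied for each $s$,
\begin{equation}\label{E:B}
\Big\|\sum_rB_rv_r\Big\|\le K\max_r\|v_r\|
\end{equation}
for finite sums with $v_r\in\ell_\infty(\Gamma)$.

The {\em score} of a path at scale $r$ is
\[
s_r(\pi)=\min\big\{r,\ r(p(\pi)-1),\ \mu\ins(\sigma_0)-8r,\ 2r-4\mu\out(\sigma_n)\big\}.
\]
A sufficiently long initial segment of the main chain has score $r$. For a bounded family $v=(v_e)$ define $\xi_r(v)\in\ell_\infty(\Gamma)$ by
\begin{equation}\label{E:xi}
\xi_r(v)(\gamma)=\sup_{s_r(\pi)>0}\Big((B'_rL_\pi v)(\gamma)-200K^2\big(r-s_r(\pi)\big)\Big).
\end{equation}
A path of positive score has $p(\pi)>1$, $\sigma_0\subset[\mu>8r]$ and $[\mu>r/2]\subset\sigma_n$. So \eqref{E:tel} gives
\begin{equation}\label{E:xieq}
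\xi_r(v+\Phi x)=\xi_r(v)+B'_rx\qquad(x\in X).
\end{equation}

Call a path {\em short} if all its edges $(\sigma,\tau)$ satisfy
\[
\mu\ins(\tau)<9r,\qquad\mu\out(\sigma)>r/4.
\]
Deleting a first edge which violates the first inequality, or a last edge which violates the second, preserves $B'_rL_\pi$ and does not lower the score. So only short paths are needed in \eqref{E:xi}, and one of them has score $r$. By \eqref{E:we}, the vector $\eta_r=\xi_r(w)$ satisfies $\|\eta_r\|\le36K^2r$. Define
\[
\Psi z=Lz+\sum_rB_r\eta_r.
\]
The terms with $r\ge\|\mu\|$ vanish, and $B_r\eta_r\in X_{[\mu>r]}$. So the series converges in $X$, and its sum is $\prec C\mu$ for a constant $C$. By \eqref{E:mu}, (U1) holds. Clearly $\Psi0=0$. Neither $\mu$ nor $w$ changes when $\Phi x$ is added to $z$, and this proves \eqref{E:eq}.

\medskip\noindent{\em Step 5: proof of {\rm(U2)}.}
Put
\[
h=\tilde L\tilde z-Lz,\qquad w'=\tilde z-\tilde\Phi Lz=\tilde w+\tilde\Phi h.
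\]
After multiplying $\delta$ by a constant we may assume that
\begin{equation}\label{E:norm}
\begin{gathered}
\|\mu-\tilde\mu\|\le\delta,\qquad\|w-w'\|\le\delta,\\
\|w_e\|\le2\mu\ins(\tau)+\delta\quad\text{if }\max\{p_e,\tilde p_e\}\ge1.
\end{gathered}
\end{equation}
The first two bounds come from \eqref{E:mu} and \eqref{E:Phi}. The third is \eqref{E:we} if $p_e\ge1/2$. Otherwise \eqref{E:w2} gives $m\ins(\tau)\le m\out(\sigma)\lesssim\delta$, and we use $w\prec Cm$.

We first compare $G_r$ with $\tilde G_r$. Fix $\gamma$, and let $\alpha(s)=a_\gamma([\mu>s])$, a nonincreasing function with values in $[0,K]$. Both $[\mu>s]$ and $[\tilde\mu>s]$ lie between $[\mu>s+\delta]$ and $[\mu>s-\delta]$. For $r\ge2\delta$, \eqref{E:var} therefore gives
\begin{equation}\label{E:G}
\begin{aligned}
|(G_rv-\tilde G_rv)(\gamma)|&\le\frac{2\|v\|}r\int_r^{2r}\big(\alpha(s-\delta)-\alpha(s+\delta)\big)\,ds\\
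&\le\frac{4\delta\|v\|}r\big(\alpha(r/2)-\alpha(4r)\big).
\end{aligned}
\end{equation}

Next we claim that there is a power $r_0$ of $2$, with $4\delta\le r_0\lesssim\delta$, such that
\begin{equation}\label{E:claim}
\|\tilde\xi_r(w')-\xi_r(w)\|\lesssim\delta\qquad(r\ge r_0).
\end{equation}
Let $r\ge4\delta$, and let $\pi$ be short and of positive score for one of the two sets of data. By \eqref{E:norm}, $\|w_e\|,\|w'_e\|\le22r$ along $\pi$. So in both suprema the first term in \eqref{E:xi} has modulus at most $44K^2r$. Comparing with a path of score $r$, we may discard all paths of score at most $r/2$.

By shortness and \eqref{E:mu}, the edges of $\pi$ satisfy $m\out(\sigma)\gtrsim r$ or $\tilde m\out(\sigma)\gtrsim r$. So \eqref{E:w2} gives $|s_r(\pi)-\tilde s_r(\pi)|\lesssim\delta$. Hence, once $r/\delta$ exceeds a constant, each path remaining in one supremum is allowed in the other. Finally, \eqref{E:G} gives $\|B'_r-\tilde B'_r\|\lesssim\delta/r$, and so
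\[
\|B'_rL_\pi w-\tilde B'_rL_\pi w'\|\lesssim\delta.
\]
This proves \eqref{E:claim}.

By \eqref{E:xieq}, the claim says that $\tilde\eta_r+\tilde B'_rh=\eta_r+O(\delta)$. Apply $\tilde B_r$ and sum, using \eqref{E:B}:
\[
\sum_{r\ge r_0}\tilde B_r\tilde\eta_r+\tilde G_{r_0}h=\sum_{r\ge r_0}\tilde B_r\eta_r+O(\delta)=\sum_{r\ge r_0}B_r\eta_r+O(\delta).
\]
The second equality follows from \eqref{E:G}, because $\|\eta_r\|\lesssim r$ and
\[
\sum_r\big(\alpha(r/2)-\alpha(4r)\big)\le3K.
\]
In both series defining $\Psi z$ and $\tilde\Psi\tilde z$, the terms with $r<r_0$ add up to $O(\delta)$. Therefore
\[
\tilde\Psi\tilde z-\Psi z=(I-\tilde G_{r_0})h+O(\delta).
\]

To finish, take an initial segment $\pi$ of the main chain of $\tilde c$ which ends at a set $\sigma^*$ with $\tilde m\out(\sigma^*)\le\delta$. Then $\dist(h,X_{\sigma^*})\lesssim\delta$, and by \eqref{E:tel}
\[
L_\pi w'=P_{\sigma^*}h=h+O(\delta).
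\]
The operator $I-\tilde G_{r_0}$ annihilates the terms of $L_\pi w'$ that come from edges with $\tilde\mu\ins(\tau)>2r_0$. On the other edges $\|w'_e\|\lesssim\delta$, by \eqref{E:norm}. So (P3) gives $\|(I-\tilde G_{r_0})h\|\lesssim\delta$.
\end{proof}

\begin{proof}[Proof of the equivalence of {\rm(i)--(iv)}]
(i)$\Rightarrow$(ii). If $X$ were not an $\mathcal L_\infty$-space, countably many finite dimensional subspaces would witness this. They would all lie in one copy of $c_0$, which is impossible.

(ii)$\Rightarrow$(iii). Let $F=c_0(Z)$ and $E=X\oplus F$, graded by $F_\sigma=c_0(Z_\sigma)$ and $E_\sigma=X_\sigma\oplus F_\sigma$. On each of these spaces, the supremum of the gauges of the coordinates is a gauge. Write $Q_cz=z-\Phi_c\Psi_cz$, and put
\begin{align*}
U_c(x,z_1,z_2,\dots)&=(\Phi_cx+Q_cz_1,\ \Phi_c\Psi_cz_1+Q_cz_2,\ \Phi_c\Psi_cz_2+Q_cz_3,\dots),\\
V_c(z_1,z_2,\dots)&=(\Psi_cz_1,\ Q_cz_1+\Phi_c\Psi_cz_2,\ Q_cz_2+\Phi_c\Psi_cz_3,\dots).
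\end{align*}
These are null sequences, since (U2) gives $\|\Psi_cz\|\lesssim\|z\|$. Both families are controlled, as (U1) and (U2) can be checked in each coordinate. By \eqref{E:eq},
\[
\Psi_c(\Phi_cx+Q_cz)=x,\qquad Q_c(\Phi_cx+Q_cz)=Q_cz.
\]
Hence $V_c=U_c^{-1}$. Theorem \ref{T:tr} gives $X\oplus F\oplus c_0(\Lambda)\sim F\oplus c_0(\Lambda)$, and $F\oplus c_0(\Lambda)$ is isomorphic to $c_0(\kappa)$.

(iii)$\Rightarrow$(iv) is clear.

(iv)$\Rightarrow$(i). Let $P$ project $Y$ onto $X$, and let $H:Y\to c_0(\Gamma)$ be a Lipschitz isomorphism. Let $X_0\subset X$ be separable and, as we may assume, infinite dimensional. Enlarging $X_0$ countably many times, we obtain a closed separable subspace $Y_0\supset X_0$ with $PY_0\subset Y_0$ and $H(Y_0)=c_0(\Gamma_0)$ for a countable set $\Gamma_0$. By Theorem \ref{T:GKL}, $Y_0$ is isomorphic to $c_0$. By Pe{\l}czy\'nski's theorem, so is its infinite dimensional complemented subspace $PY_0$, and $X_0\subset PY_0\subset X$.
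\end{proof}

It remains to remove the summand $c_0(\kappa)$. As in \cite{AL}, we do this by constructing a Lipschitz section of a quotient map.

\begin{thm}\label{T:abs}
Let $X$ have density $\kappa$ and satisfy {\rm(i)}. Suppose that $X^*$ contains a normalized family $(f_\alpha)_{\alpha<\kappa}$ with $(f_\alpha(x))_\alpha\in c_0(\kappa)$ for all $x\in X$. Then $X\sim c_0(\kappa)$.
\end{thm}

\begin{proof}
We may assume that $\kappa$ is uncountable. We keep the norm and the notation of this section, and renormalize the $f_\alpha$.

If $S\subset\Gamma$ and $|S|<\kappa$, then $\ell_1(S)\subset X^*$ is normed by fewer than $\kappa$ vectors of $X$. All but fewer than $\kappa$ of the $f_\alpha$ vanish on these vectors, and such $f_\alpha$ have distance at least $1/2$ from $\ell_1(S)$. By transfinite induction we can pass to a subfamily of size $\kappa$ and find disjoint finite sets $S_\alpha$ with $\|f_\alpha|_{S_\alpha}\|_1\ge1/3$. Rosenthal's lemma \cite[Lemma 1.1]{Ro} gives a further subfamily of size $\kappa$ in which
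\[
\sum_{\beta\ne\alpha}\|f_\alpha|_{S_\beta}\|_1\le1/6\quad\text{for every }\alpha.
\]
Define $Q:\ell_\infty(\Gamma)\to\ell_\infty(\kappa)$ by $Qx=(f_\alpha(x))_\alpha$. Its composition with
\[
v\mapsto\sum_\alpha v_\alpha\frac{\operatorname{sign}(f_\alpha)1_{S_\alpha}}{\|f_\alpha|_{S_\alpha}\|_1}
\]
is within $1/2$ of the identity. So $Q$ has a bounded linear right inverse $W$. Since $Q$ is the second adjoint of $q=Q|_X:X\to c_0(\kappa)$, the map $q$ is onto and $\ker Q=(\ker q)^{\perp\perp}$.

Consider the finitely supported vectors $v\in\{0,1,-1\}^\kappa$. Let $|v|$ be the size of the support, and write $v'<v$ if $v'\ne v$ arises from $v$ by replacing some entries by $0$. By induction on $|v|$, starting with $g(0)=0$ and $\sigma(0)=\emptyset$, choose $g(v)\in X$ and a finite set $\sigma(v)\subset\Lambda$ such that
\begin{gather*}
qg(v)=v,\qquad\|g(v)\|\lesssim1,\qquad\dist(g(v),X_{\sigma(v)})\le2^{-|v|},\\
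\sigma(v')\subset\sigma(v)\quad\text{and}\quad|g(v)-Wv|\le2^{-|v|}\text{ on }A_{\sigma(v')}\qquad(v'<v).
\end{gather*}
To obtain $g(v)$, take a preimage $x\in X$ of $v$ with $\|x\|\lesssim1$, and apply Goldstine's theorem to $Wv-x\in(\ker q)^{\perp\perp}$.

For finitely supported $u\in c_0(\kappa)$ put
\[
G(u)=\int_0^\infty g\big(\operatorname{sign}(u)1_{\{|u|>s\}}\big)\,ds.
\]
Then $qG(u)=u$. Each finite dimensional coordinate subspace is covered by finitely many cones spanned by chains $0<v_1<\dots<v_n$, and on such a cone $G(\sum b_iv_i)=\sum b_ig(v_i)$. So $G$ is Lipschitz, provided that $\|\sum b_ig(v_i)\|\lesssim1$ for all real $b_i$ with $\|\sum b_iv_i\|\le1$.

For such coefficients, $|b_i|\le2$ and $\|\sum_{i>k}b_iv_i\|\le1$. Write $P_i=P_{\sigma(v_i)}$ and $P_0=0$. Then
\[
\sum_ib_ig(v_i)=\sum_ib_iP_ig(v_i)+O(1)=\sum_k(P_k-P_{k-1})\sum_{i\ge k}b_ig(v_i)+O(1).
\]
The operator $P_k-P_{k-1}$ depends only on the coordinates in $A_{\sigma(v_k)}$. On these coordinates the inner sum equals $b_kg(v_k)+W(\sum_{i>k}b_iv_i)+O(1)$, which is $O(1)$. So (P3) gives the required bound.

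Thus $G$ extends to a Lipschitz section of $q$, and $x\mapsto(x-G(qx),qx)$ shows that $X\sim\ker q\oplus c_0(\kappa)$. Hence $X\sim X\oplus c_0(\kappa)\sim c_0(\kappa)$.
\end{proof}

\begin{proof}[End of the proof of Theorem A]
Clearly (v) implies (iv). For the converse we need the family of Theorem \ref{T:abs}. A quotient map onto $c_0(\kappa)$ supplies one. A space with a Markushevich basis has a bounded one, by Plichko's theorem (see \cite{HM}). Its normalized coefficient functionals form such a family, since they map a dense subspace to finitely supported vectors.
\end{proof}

\begin{cor}\label{C:MM}
Assume Martin's Maximum. A Banach space of density $\omega_1$ is Lipschitz isomorphic to $c_0(\omega_1)$ if and only if each of its separable subspaces is contained in a copy of $c_0$.
\end{cor}

\begin{proof}
By Todor\v{c}evi\'c \cite{To}, under this axiom every space of density $\omega_1$ has a quotient with a Schauder basis of length $\omega_1$. Apply Theorem \ref{T:abs} to its normalized coefficient functionals.
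\end{proof}

\section{Final comments and open problems}\label{S:6}

The space $c_0(\Gamma)$ is an absolute Lipschitz retract \cite{Li}. By (iii), so is every space satisfying (i). In particular, such a space is a Lipschitz retract of its bidual.

Theorem A reduces the remaining case of the classification to an absorption problem.

\begin{prob}
Let $X$ have density $\kappa$ and satisfy {\rm(i)}. Can one prove in ZFC that $X\sim X\oplus c_0(\kappa)$?
\end{prob}

The proof of Lemma \ref{L:J} uses \eqref{E:KK} without an error term. So it does not settle the following question.

\begin{prob}
Does every Banach space with summable Szlenk index bi-Lipschitz embed into some $c_0(\Gamma)$?
\end{prob}

Finally, one may ask for a version of Theorem A without the $\mathcal L_\infty$ assumption.

\begin{prob}
Let $X$ be as in Theorem B. Is $X\oplus c_0(\dens X)$ Lipschitz isomorphic to a linear subspace of some $c_0(\Gamma)$?
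\end{prob}

\end{document}
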